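\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb C}
\def\BR{\mathbb R}
\def\calG{\mathcal G}
\def\calX{\mathcal X}
\def\SL{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[ ]{Character varieties of strongly positive amphichiral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\SL_2(\BC)$-character variety of a strongly positive amphichiral knot has dimension at least two whenever the Alexander polynomial is non-trivial. In fact, every root of the polynomial gives an abelian character that lies on a component of dimension at least two. This proves the conjecture of Choi, Porti and Yoon on Turk's head knots. We also show that the hypothesis cannot be removed, by constructing infinitely many hyperbolic strongly positive amphichiral knots whose character varieties are one-dimensional. These knots give a negative answer to a question of the same authors.
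\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

For a knot $K\subset S^3$, write $\calG(K)$ for its group, $\Delta_K$ for its Alexander polynomial, and
$$\calX(K)=\mathrm{Hom}(\calG(K),\SL_2(\BC))/\!/\SL_2(\BC)$$
for its character variety. Following Choi, Porti and Yoon \cite{CPY}, we say that $K$ is \emph{$\calX$-large} if $\calX(K)$ has a component of dimension at least two. The exterior of such a knot contains a closed essential surface \cite{CCGLS}. Earlier examples were given in \cite{CL,PP}.

One source of $\calX$-large knots found in \cite{CPY} is symmetry. A knot is \emph{strongly positive amphichiral} if it can be placed in $\BR^3\setminus\{0\}$ so as to be invariant under $x\mapsto -x$. Equivalently, it is the closure of a braid $bb^*$, where $b^*=\tau b\tau$ for an orientation-reversing involution $\tau$ of the punctured disc (Lemma~\ref{lem.braid}). By \cite[Theorems 3.5 and 3.7]{CPY}, such a knot is $\calX$-large provided that an associated non-orientable $3$-manifold has a representation that is irreducible both on its boundary Klein bottles and on its orientable double cover. The existence of this representation was left open. Choi, Porti and Yoon asked whether the closure of $bb^*$ is always $\calX$-large \cite[Section 3.2]{CPY}, and conjectured that it is for the Turk's head knots $Th(p,q)$ with $p$ and $q$ odd \cite[Conjecture 3.6]{CPY}.

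In this paper, we settle both the conjecture and the question. Our first result (Theorem~\ref{thm.main}) requires no representation to be given in advance:
\begin{center}
\emph{Every strongly positive amphichiral knot with $\Delta_K\neq1$ is $\calX$-large.}
\end{center}
It covers all non-trivial strongly positive amphichiral knots that are alternating or fibered. In particular, it proves the conjecture, and more generally shows that $Th(p,q)$ is $\calX$-large whenever $p\geq3$ is odd and $q$ is not a power of two (Corollary~\ref{cor.turk}). For $p=3$ the dimension is exactly two.

The components we find branch off the curve of abelian characters at the roots of $\Delta_K$. Deformations of this kind are well understood at simple roots, by work of Frohman and Klassen \cite{FK} and of Heusener, Porti and Su\'arez Peir\'o \cite{HPS}, and there they produce curves. In our setting $\Delta_K$ is a square \cite{HK}, so no root is simple. We use instead the fact that a generically reduced complete intersection is reduced, applied to a scheme of symmetric representations.

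The unknot is an obvious exception to the question, and one might expect it to be the only one. Our second result (Theorem~\ref{thm.small}) shows otherwise:
\begin{center}
\emph{Infinitely many hyperbolic strongly positive amphichiral knots are not $\calX$-large.}
\end{center}
Thus the hypothesis $\Delta_K\neq1$ cannot be replaced by non-triviality, or even by hyperbolicity. The examples are glued from two symmetric tangles, each of which is the sum of a tangle and its mirror image, as in the symmetric unions of Kinoshita and Terasaka \cite{KT}. We study their representations one tangle at a time, an approach used for other arborescent knots in \cite{PP,Chen}. No computer calculation is needed.

\section{Symmetric braids and the Alexander polynomial}
\label{sec.sym}

In this section, we put strongly positive amphichiral knots in braid form, state the first theorem, and apply it to Turk's head knots.

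\subsection{Braid presentations}

Regard $B_n$ as the mapping class group, relative to the boundary, of a disc with $n$ punctures on a diameter. Let $\tau_0$ be the reflection in that diameter. Then $\bar b=\tau_0b\tau_0$ is the mirror image of $b$, obtained by replacing each $\sigma_i$ with $\sigma_i^{-1}$.

\begin{lemma}\label{lem.braid}
For a knot $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is strongly positive amphichiral.
\item $K$ is the closure of a braid $b\bar b$.
\item $K$ is the closure of a braid $bb^*$, where $b^*=\tau b\tau$ and $\tau$ is an orientation-reversing involution in the mapping class group of the punctured disc.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (2) implies (3). Given (3), represent $\tau$ by a map that agrees with $\tau_0$ on the boundary. Relative to the boundary, $\tau^2$ is a power of the full twist. It commutes with $\tau$, which inverts the full twist, so it is trivial. Hence $bb^*=(b\tau)^2=b_1\bar b_1$ with $b_1=b\tau\tau_0\in B_n$.

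In cylindrical coordinates about a line $A$ through the origin, the map $x\mapsto-x$ is $(r,\theta,\zeta)\mapsto(r,\theta+\pi,-\zeta)$. Thus (2) implies (1).

For the converse, we carry out Alexander's sawtooth construction \cite[Section 2.1]{Birman} equivariantly. Take $K=-K$ polygonal and in general position, so that no edge is coplanar with $A$. Along each edge, $\theta$ is strictly monotone and varies by less than $\pi$. Orient $K$, and call an edge negative if $\theta$ decreases along it. The involution acts freely on $K$ and so preserves its orientation. Negative edges therefore come in pairs $\pm E$.

Each half-plane bounded by $A$ meets $K$ in a finite set. By compactness, we can subdivide a negative edge $E$ into segments $E_j$ and choose points $p_j\in A$ so that the triangle $\delta_j$ spanned by $E_j$ and $p_j$ meets $K$ only in $E_j$. We may take all the points $\pm p_j$ to be distinct. Then the $\delta_j$ meet one another only at endpoints of the $E_j$, and they miss the triangles $-\delta_i$, which lie in the opposite wedge. Push each $p_j$ slightly across $A$, and replace $\pm E_j$ by the other two sides of $\pm\delta_j$. This isotopy preserves the symmetry, removes two negative edges, and creates none.

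Repeating this, we make $K$ an invariant closed braid about $A$. After an equivariant isotopy near the half-planes $\theta=0,\pi$, it meets them only where $\zeta=0$. Its two halves are then $b$ and $\bar b$ for some $b$.
\end{proof}

\subsection{Components through abelian characters}

For $m\in\BC^*$, let $\rho_m$ be the abelian representation of $\calG(K)$ that sends a meridian to $\diag(m,m^{-1})$.

\begin{theorem}\label{thm.main}
Let $K$ be a strongly positive amphichiral knot, and suppose that $\Delta_K(m^2)=0$. Then the character of $\rho_m$ lies on a component of $\calX(K)$ that has dimension at least two and contains irreducible characters. In particular, $K$ is $\calX$-large if $\Delta_K\neq1$.
\end{theorem}

The proof is given in Section~\ref{sec.fixed}. For fibered knots, and for alternating knots by \cite{Crowell,Murasugi}, the breadth of $\Delta_K$ is twice the genus. This gives the following.

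\begin{corollary}
A non-trivial strongly positive amphichiral knot that is alternating or fibered is $\calX$-large. In particular, its exterior contains a closed essential surface.
\end{corollary}

\subsection{Turk's head knots}

For coprime positive integers $p$ and $q$ with $p$ odd, the knot $Th(p,q)$ is the closure of $(\sigma_1\sigma_2^{-1}\cdots\sigma_{p-2}\sigma_{p-1}^{-1})^q\in B_p$. It is trivial if $p=1$ or $q=1$.

\begin{corollary}\label{cor.turk}
Let $p\geq3$ be odd, and let $q$ be coprime to $p$ with an odd divisor greater than one. Then $Th(p,q)$ is $\calX$-large. If $p=3$, its character variety has dimension exactly two.
\end{corollary}

\begin{proof}
Suppose first that $q$ is odd. We use the decomposition in \cite[Section 3.2]{CPY}. Put $O=\sigma_1\sigma_3\cdots\sigma_{p-2}$ and $E=\sigma_2^{-1}\sigma_4^{-1}\cdots\sigma_{p-1}^{-1}$, so that $Th(p,q)$ is the closure of $(OE)^q$. The reflection that reverses the order of the punctures exchanges $O$ and $E$. Hence $(OE)^q=bb^*$ for $b=(OE)^{(q-1)/2}O$, and the knot is strongly positive amphichiral. The closed braid diagram is alternating, with $p$ Seifert circles and $q(p-1)$ crossings. By \cite{Crowell,Murasugi}, the breadth of the Alexander polynomial is the first Betti number of the resulting Seifert surface, namely $(p-1)(q-1)>0$. So Theorem~\ref{thm.main} applies.

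In general, let $q'>1$ be an odd divisor of $q$. The Artin presentations give a surjection $\calG(Th(p,q))\to\calG(Th(p,q'))$, and hence an embedding $\calX(Th(p,q'))\subset\calX(Th(p,q))$.

Now let $p=3$. The characters of the free group on $x_1,x_2,x_3$ with prescribed values on $x_1,x_2,x_3$ and $x_1x_2x_3$ form a cubic surface. A pure pseudo-Anosov braid preserves no algebraic curve in any of these surfaces \cite[Section 3.1]{Cantat}. The characters of the knot group are fixed by the pure pseudo-Anosov braid $(\sigma_1\sigma_2^{-1})^{3q}$, and take the same value on all $x_i$. Therefore $(\tr x_1,\tr x_1x_2x_3)\colon\calX(Th(3,q))\to\BC^2$ has finite fibers.
\end{proof}

\section{Dimension estimate for symmetric representations}
\label{sec.fixed}

In this section, we realize the symmetric representations as the fixed points of a map with several invariant functions, and we prove Theorem~\ref{thm.main}.

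\subsection{The fixed point scheme}

Let $K$ be the closure of $b\bar b\in B_n$. Take a base point on the boundary of the disc fixed by $\tau_0$, and let $\varphi$ be the automorphism of $F_n=\langle x_1,\dots,x_n\rangle$ induced by $b\tau_0$. Since $b\tau_0$ reverses orientation, each $\varphi(x_i)$ is conjugate to some $x_j^{-1}$, and
$$\varphi(x_1\cdots x_n)=(x_1\cdots x_n)^{-1}.$$
Since $(b\tau_0)^2=b\bar b$, the Artin presentation reads
$$\calG(K)=\langle x_1,\dots,x_n\mid\varphi^2(x_i)=x_i\rangle .$$

Let $W$ be the set of representations $\rho\colon F_n\to\SL_2(\BC)$ for which the $\rho(x_i)$ are non-central and have a common trace $t(\rho)$. The trace is a submersion away from $\pm I$, so $W$ is smooth of dimension $2n+1$. Define $\Phi\colon W\to W$ by
$$\Phi(\rho)(x)=\bigl(\rho(\varphi(x))^{-1}\bigr)^{\top}=J\rho(\varphi(x))J^{-1},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
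and put $P(\rho)=\rho(x_1\cdots x_n)$. Then
\begin{equation}\label{eqn.inv}
\Phi^2(\rho)=\rho\circ\varphi^2,\qquad t\circ\Phi=t,\qquad P\circ\Phi=P^{\top}.
\end{equation}
Let $Y\subset W$ be the fixed point scheme of $\Phi$. Its points are representations of $\calG(K)$, and its Zariski tangent space at $\rho$ is $\ker(d_\rho\Phi-\mathrm{Id})$.

\begin{lemma}\label{lem.eqs}
Let $\Psi$ be a self-map of a smooth variety $V$ of dimension $N$, with a fixed point $p$. Suppose that $f_1,\dots,f_k$ are $\Psi$-invariant regular functions with independent differentials at $p$. Then the fixed point scheme is defined near $p$ by $N-k$ equations.
\end{lemma}

\begin{proof}
Extend the $f_i$ to functions $f_1,\dots,f_N$ whose differentials form a basis at $p$. Near $(p,p)$, the ideal of the diagonal of $V\times V$ is generated by the $f_i\otimes1-1\otimes f_i$. So the ideal of the fixed point scheme is generated near $p$ by the $f_i\circ\Psi-f_i$, and the first $k$ of these vanish.
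\end{proof}

\subsection{Non-abelian fixed points}

The next lemma is a version of \cite[Theorem 3.5]{CPY}. It needs no condition on the boundary Klein bottles, and we prove it directly.

\begin{lemma}\label{lem.nonab}
Every non-abelian $\rho\in Y$ is irreducible. If an irreducible component $Y'$ of $Y$ contains such a point, then the image of $Y'$ in $\calX(K)$ has dimension at least two.
\end{lemma}

\begin{proof}
Suppose that $\rho\in Y$ is reducible and non-abelian. It has a unique invariant line $\ell$, on which all $\rho(x_i)$ act by the same scalar $m$, because the $x_i$ are conjugate in $\calG(K)$. The matrix $J$ normalizes the image of $\rho$, so it preserves $\ell$. The equation $\Phi(\rho)=\rho$ now gives $m=m^{-1}$. Thus the $\rho(x_i)$ are unipotent up to sign and preserve $\ell$. They therefore commute, a contradiction.

We claim that $(t,P)\colon W\to\BC\times\SL_2(\BC)$ is a submersion at every non-abelian $\rho$. Put $X_i=\rho(x_i)$. When the $X_i$ move in their conjugacy classes, $(dP)P^{-1}$ ranges over
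$$\sum_{i=1}^n\Ad(X_1\cdots X_{i-1})\,(1-\Ad X_i)\,\mathfrak{sl}_2(\BC).$$
A vector orthogonal to this space for the trace form commutes with $X_1$, then with $X_2$, and so on. As $\rho$ is non-abelian, the vector is zero. Since also $dt\neq0$, the claim follows.

Let $S\subset\SL_2(\BC)$ be the smooth irreducible surface of symmetric matrices, and let $V$ consist of the non-abelian $\rho\in W$ with $P(\rho)\in S$. By the claim, $V$ is smooth and $(t,P)\colon V\to\BC\times S$ is a submersion. By \eqref{eqn.inv}, the map $\Phi$ preserves $V$ and this submersion, and $V$ contains all non-abelian points of $Y$. Lemma~\ref{lem.eqs} with $k=3$ gives $\dim Y'\geq3$.

Finally, if $\rho$ and $B\rho B^{-1}$ are irreducible points of $Y$, then $B^{\top}B=\pm I$. Such matrices $B$ form a one-dimensional group. So the image of $Y'$ has dimension at least two.
\end{proof}

\subsection{Abelian fixed points}

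An abelian representation of $\calG(K)$ sends all $x_i$ to a single matrix, and it is fixed by $\Phi$ exactly when this matrix is symmetric. Hence the abelian points of $Y$ form a smooth irreducible surface $Y^{\mathrm{ab}}\cong S\setminus\{\pm I\}$. It contains $\rho_m$ whenever $m^2\neq1$.

\begin{lemma}\label{lem.tangent}
Let $m^2\neq1$. The tangent space of $Y$ at $\rho_m$ has dimension two if $\Delta_K(m^2)\neq0$, and dimension at least three if $\Delta_K(m^2)=0$.
\end{lemma}

\begin{proof}
Let $W_+$ (resp., $W_-$) consist of those $\rho\in W$ for which every $\rho(x_i)$ is upper (resp., lower) triangular with diagonal $(m,m^{-1})$. The off-diagonal entries identify $W_\pm$ with $\BC^n$, and
$$T_{\rho_m}W=\BC\oplus W_+\oplus W_-,$$
where the first summand corresponds to varying $m$. The differential of $\Phi$ fixes the first summand. The map $\Phi$ exchanges $W_+$ and $W_-$ and is linear on each. Therefore
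$$T_{\rho_m}Y\cong\BC\oplus\{\rho\in W_+\mid\Phi^2(\rho)=\rho\}.$$
The second summand is the space of representations of $\calG(K)$ that lie in $W_+$. The abelian ones form a line. By the theorem of Burde and de Rham \cite{Burde,deRham}, there is a non-abelian one if and only if $\Delta_K(m^2)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

By Lemma~\ref{lem.braid}, we may use the setting above. Let $\Delta_K(m^2)=0$. Then $m^2\neq1$, since $\Delta_K(1)=\pm1$.

The functions $t$ and $P_{12}+P_{21}$ on $W$ are $\Phi$-invariant by \eqref{eqn.inv}. Their differentials at $\rho_m$ are independent: varying $m$ changes only the first, and varying the upper right entry of $\rho(x_1)$ changes only the second. By Lemma~\ref{lem.eqs}, the scheme $Y$ is defined near $\rho_m$ by $\dim W-2$ equations.

Suppose that $Y^{\mathrm{ab}}$ is the only irreducible component of $Y$ through $\rho_m$. Then the local ring $\mathcal O$ of $Y$ at $\rho_m$ has dimension two, so it is a complete intersection. It is therefore Cohen--Macaulay and has no embedded primes \cite[Section 18.2]{Eisenbud}. By Lemma~\ref{lem.tangent}, the scheme $Y$ is smooth of dimension two at some point of $Y^{\mathrm{ab}}$, so it is reduced at the generic point of $Y^{\mathrm{ab}}$. It follows that $\mathcal O$ is reduced, and hence equals the local ring of the smooth surface $Y^{\mathrm{ab}}$. This contradicts $\dim T_{\rho_m}Y\geq3$.

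Thus $\rho_m$ lies on a component $Y'$ of $Y$ that contains non-abelian points. By Lemma~\ref{lem.nonab}, any component of $\calX(K)$ containing the image of $Y'$ has the required properties. \qed

\section{Symmetric knots with small character varieties}
\label{sec.small}

In this section, we construct hyperbolic strongly positive amphichiral knots that are not $\calX$-large.

\subsection{The construction}

We read tangles from left to right and number the strands in a vertical slice from the top. For $n\geq1$, let $R_n$ be the $2$-tangle in Figure~\ref{fig.R}. It consists, in order, of a cup above the two given strands, the braid $\sigma_2\sigma_3$, a vertical column of $2n-1$ crossings on the lower two strands, the braid $\sigma_1^{-1}\sigma_2^{-1}$, and a cap on the lower two strands. Each crossing in the column is a copy of the generator $\sigma$ of $B_2$. One string of $R_n$ joins the two upper endpoints, and the other joins the two lower ones.

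\begin{figure}[!htbp]
\centering
\begin{tikzpicture}[scale=.8,thick,over/.style={preaction={draw=white,line width=6pt}}]
\draw (-.5,1) node[left]{$f$}--(1,1);
\draw (-.5,0) node[left]{$d$}--(2,0);
\draw (5,3)--(1,3) arc (90:270:.5);
\draw (1,1) to[out=0,in=180] (2,2)--(5,2);
\draw[over] (1,2) to[out=0,in=180] (2,1);
\draw (2,0) to[out=0,in=180] (3,1);
\draw[over] (2,1) to[out=0,in=180] (3,0);
\draw (3,-.3) rectangle (5,1.3);
\node at (4,.5) {$2n-1$};
\draw (5,1)--(6,1);
\draw (5,0)--(7,0) arc (-90:90:.5);
\draw (5,3) to[out=0,in=180] (6,2) to[out=0,in=180] (7,1);
\draw[over] (5,2) to[out=0,in=180] (6,3)--(8.5,3);
\draw[over] (6,1) to[out=0,in=180] (7,2)--(8.5,2);
\node[right] at (8.5,3) {$cfc^{-1}$};
\node[right] at (8.5,2) {$e$};
\node at (1,2.3) {$c$};
\node at (6,.35) {$c'$};
\end{tikzpicture}
\caption{The tangle $R_n$. The box is a vertical column of crossings.}
\label{fig.R}
\end{figure}

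Place $R_n$ in the right half of the unit ball of $\BR^3$, with its two left endpoints symmetric about the origin, and put
$$T_n=R_n\cup(-R_n).$$
We arrange the endpoints of $T_n$ to be $(\pm1,\pm1,0)/\sqrt2$. Let $\psi$ be the inversion in the unit sphere followed by the exchange of the first two coordinates, and define
$$K_n=T_n\cup\psi(T_1).$$
The strings of $T_n$ join the endpoints horizontally and those of $\psi(T_1)$ join them vertically, so $K_n$ is a knot.

\begin{theorem}\label{thm.small}
The knots $K_n$, $n\geq1$, are pairwise distinct, hyperbolic and strongly positive amphichiral, and $\dim\calX(K_n)=1$.
\end{theorem}

We prove the topological assertions first. The dimension is computed in Section~\ref{sec.proof}.

\begin{lemma}\label{lem.top}
The knots $K_n$ are pairwise distinct, hyperbolic and strongly positive amphichiral.
\end{lemma}

\begin{proof}
The map $\psi$ commutes with $x\mapsto-x$, and $K_n$ avoids $0$ and $\infty$. So $K_n$ is strongly positive amphichiral.

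In $R_n$, the crossings $\sigma_2$ and $\sigma_1^{-1}$ form a clasp, which is a rational tangle of fraction $-2$. The remaining crossings form a rational tangle of fraction $1+\frac1{2n-1}+1=\frac{4n-1}{2n-1}$, and $R_n$ is the vertical composition of these two tangles. Its double branched cover is thus Seifert fibered over a disc, with two exceptional fibers of orders $2$ and $4n-1$ \cite{Montesinos}. The double branched cover of $T_n$ consists of two such spaces and the product of a pair of pants with a circle.

Hence the double branched cover of $K_n$ is a union of six Seifert spaces with hyperbolic base orbifolds, glued along incompressible tori. It is irreducible and toroidal, and the largest order of an exceptional fiber in its JSJ pieces is $4n-1$. So the $K_n$ are non-trivial and distinct. They are prime, since only the unknot has double branched cover $S^3$ \cite{Waldhausen}. By the theorem of Bonahon and Siebenmann \cite[Theorem 1.5]{FG}, a prime arborescent knot is hyperbolic or a torus knot. Non-trivial torus knots are chiral, so $K_n$ is hyperbolic.
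\end{proof}

For two elements $c$ and $g$ of a group, put
\begin{equation}\label{eqn.words}
c'=g^{-1}cg,\quad z=c^{-1}c',\quad w=c'c^{-1},\quad d=z^ncz^{1-n},\quad e=w^ncw^{-n}.
\end{equation}
Both $d$ and $e$ are conjugate to $c$. A tilde indicates that $c$ has been replaced by another element $\tilde c$, with the same $g$.

\begin{lemma}\label{lem.group}
The fundamental group of the complement of $T_n$ in the ball is
$$\calG(T_n)=\langle c,\tilde c,g\mid d\tilde d=g\rangle .$$
The elements $d,\tilde d,e,\tilde e,ge^{-1},g\tilde e^{-1}$ are meridians, and the image of the group of the four-punctured boundary sphere is generated by $g,e,\tilde e$. Up to conjugacy and inversion, the two circles on this sphere where the first or the second coordinate vanishes are represented, respectively, by
$$g\qquad\text{and}\qquad h=g^{-1}e\tilde e.$$
\end{lemma}

\begin{proof}
Label the strands in each slice by Wirtinger generators, using the left-to-right direction. A crossing $\sigma$ changes $(a,b)$ to $(aba^{-1},a)$, and the two ends of a cup or a cap have inverse labels.

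Let $(c,c')$ be the left and right labels at the bottom of the column. For the moment, regard $c'$ as an independent generator. These two labels freely generate the group of the column. The labels at the top are $(w^ncw^{1-n},w^ncw^{-n})$: this is the crossing rule if $n=1$, and two more crossings conjugate both labels by $w$. Along $R_n$, the labels are therefore
\begin{align*}
(f,d)&\to(c^{-1},c,f,d)\to(c^{-1},cfc^{-1},cdc^{-1},c)\\
&\to(c^{-1},cfc^{-1},e,c')\to(cfc^{-1},e,\gamma^{-1}c^{-1}\gamma,c'),
\end{align*}
where $d$ and $e$ are as in \eqref{eqn.words} and $\gamma=cfc^{-1}e$. In each slice, the product of the labels is $g:=fd$. So the relation at the cap is equivalent to $\gamma=g$, and hence to $c'=g^{-1}cg$. The group of $R_n$ is thus free on $c$ and $g$, with labels $(gd^{-1},d)$ on the left and $(ge^{-1},e)$ on the right.

Let $R_n^r$ be the reflection of $R_n$ in the middle disc of the ball. It has labels $(g\tilde e^{-1},\tilde e)$ on the left and $(g\tilde d^{-1},\tilde d)$ on the right. The tangle $-R_n$ is obtained from $R_n^r$ by a half turn about the horizontal axis, so a flype gives $T_n=\sigma^{-1}R_n^r\,\sigma R_n$. Matching the labels in the middle gives $g\tilde d^{-1}=d$. The lower endpoints of $T_n$ have labels $g\tilde e^{-1}$ and $e$. The circle around them is represented by $\tilde eg^{-1}e$, which is conjugate to $h$.
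\end{proof}

Call a representation of $\calG(T_n)$ \emph{admissible} if the meridians are sent to non-central matrices with a common trace $t$. We denote elements and their images by the same letters, and put
$$u=\tr g,\qquad v=\tr h,\qquad s=\tr cg,\qquad\tilde s=\tr\tilde cg.$$
The \emph{boundary restriction} is the restriction to $\langle g,e,\tilde e\rangle$. Note that
\begin{equation}\label{eqn.central}
g=\pm I\quad\Longrightarrow\quad c=d=e,\quad\tilde c=\tilde d=\tilde e=e^{-1}g,\quad h=I.
\end{equation}

\subsection{Representations of the tangles $T_n$}

Let $c,g\in\SL_2(\BC)$ be any pair, with $t=\tr c$, $u=\tr g$ and $s=\tr cg$. Put
$$y=\tr z=t^2+u^2+s^2-tus-2,\qquad DX=gX-Xg.$$
The operator $D$ commutes with left and right multiplication by $g$. For $X\in\SL_2(\BC)$, it satisfies $D(X^{-1})=-DX$ and $(DX)g=g^{-1}DX$. Moreover $\det Dc=2-y$, so $Dc$ is invertible exactly when the pair $(c,g)$ is irreducible.

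Define polynomials in $y$ by $S_0=0$, $S_1=1$ and $S_{k+1}=yS_k-S_{k-1}$. Write $\alpha=S_n$ and $\beta=S_{n-1}$. These have no common zero, and $|\alpha|=n$ and $|\beta|=n-1$ at $y=\pm2$. Put
\begin{align*}
Q_n(t,u,s)&=\alpha^2s(y-2)+(\alpha-\beta)^2(s-tu)+t,\\
\phi_n(X)&=\alpha^2(X^2-tsX+s^2)+\beta^2X^{-2}-\alpha\beta(2-t^2+tsX^{-1}).
\end{align*}
The polynomial $Q_n$ is monic in $s$, of degree $4n-1$.

\begin{lemma}\label{lem.id}
We have $\tr g^{-1}d=t-Q_n(t,u,s)$ and
\begin{equation}\label{eqn.D}
Dd=\phi_n(g)\,Dc,\qquad De=g^{-2}\phi_n(g^{-1})\,Dc.
\end{equation}
If $n=1$, then moreover
\begin{equation}\label{eqn.one}
d=\phi_1(g)\,c+sg+(t-us)I,\qquad e=c'\phi_1(g)+sg+(t-us)I.
\end{equation}
\end{lemma}

\begin{proof}
The Cayley--Hamilton theorem gives
$$cgc=sc-g^{-1},\qquad c^{-1}g^{-1}c=sc-tgc+g,\qquad(g^2c)^{-1}=(us-t)I-g^2c.$$
Hence $z=(sc-tgc+g)g$ and
$$zc=c^{-1}g^{-1}(sc-g^{-1})=(g^2-tsg+s^2I)c+sg+(t-us)I.$$
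This is the first formula in \eqref{eqn.one}. Next, $z^n=\alpha z-\beta I$ and $z^{1-n}=\alpha I-\beta z$. Since $\tr zc=t$, we also have $zcz=tz-c^{-1}$. Therefore
$$d=\alpha^2zc+\beta^2c'-\alpha\beta(c-c^{-1}+tz).$$
The assertions about $d$ now follow by linearity from this table:
$$
\begin{array}{c|cccc}
X&zc&c'&c-c^{-1}&z\\\hline
\tr g^{-1}X&tu-s(y-1)&tu-s&tu-2s&u\\
DX&\phi_1(g)Dc&g^{-2}Dc&2Dc&(sg^{-1}-tI)Dc
\end{array}
$$
Finally, $e^{\top}$ is the word $d$ evaluated on the pair $((c')^{\top},g^{\top})$, which has the same traces $t,u,s$. Transposing the formulas for $d$ gives those for $e$.
\end{proof}

In an admissible representation, $\tr g^{-1}d=\tr g^{-1}\tilde d=t$. So $s$ and $\tilde s$ are both roots of $Q_n(t,u,\cdot)$. Also $D\tilde d=-(Dd)g$, so $Dd$ and $D\tilde d$ vanish together.

\begin{lemma}\label{lem.finite}
Consider the non-abelian admissible representations of $\calG(T_n)$ with given $(t,u)$.
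\begin{itemize}
\item[(a)] Those with $Dd\neq0$ form finitely many conjugacy classes.
\item[(b)] Those with $Dd=0$ are conjugate into an algebraic set of dimension at most one. They exist for only finitely many $(t,u)$.
\end{itemize}
\end{lemma}

\begin{proof}
The non-commuting pairs with given traces $t,u,s$ form at most two conjugacy classes: one if they are irreducible, and one for each ordering of the two diagonal characters otherwise. As $Q_n$ is monic, only finitely many classes of non-commuting pairs can occur as $(c,g)$ or $(\tilde c,g)$.

(a) Neither pair commutes, by \eqref{eqn.D}. Fix $(c,g)$ in its class. Then $\tilde d=d^{-1}g$ is fixed too. The centralizer of $(\tilde d,g)$ is $\{\pm I\}$, so each class contains at most one pair $(\tilde c,g)$ with these values of $\tilde d$ and $g$.

(b) By \eqref{eqn.central}, $g$ is not central, so its centralizer $C$ is abelian and one-dimensional. One of $c,\tilde c$ lies outside $C$. The two cases are treated alike, so suppose that $Dc\neq0$. After conjugation, $(c,g)$ is one of finitely many pairs. Then $\tilde c$ lies in $C$ or in one of finitely many orbits of $C$ under conjugation. This proves the first assertion.

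Since $d$ and $g$ commute and $\tr g^{-1}d=\tr d$, we have $u\in\{2,t^2-2\}$. It remains to show that only finitely many $t\neq\pm2$ occur. For such $t$ we may take $d=\diag(m,m^{-1})$. Then $g=d^2$ and $u=t^2-2$.

Suppose that $c$ is triangular. It has the same diagonal as $d$, so $s=m^3+m^{-3}$ and $y=2$. By \eqref{eqn.D}, we have $\phi_n(m^2)\phi_n(m^{-2})=0$. The left side is a Laurent polynomial in $m$, whose value at $m=1$ is $(\alpha-\beta)^4=1$. So only finitely many $m$ occur.

Otherwise $Dc$ is invertible, so $\phi_n(g)=0$. That is, $X^2-uX+1$ divides $\phi_n(X)$. With $u=t^2-2$, this condition and $Q_n=0$ define a Zariski closed set of pairs $(t,s)$. Its projection to the $t$-line is Zariski closed, because $Q_n$ is monic. It is thus enough to show that the projection misses $t=0$. At this value, $u=-2$ and $y=s^2+2$, and divisibility means that
$$\phi_n'(-1)=2(\beta^2-\alpha^2)=0,\qquad\phi_n(-1)=\alpha^2(1+s^2)+\beta^2-2\alpha\beta=0.$$
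The first equation gives $\beta=\pm\alpha\neq0$, and the second then gives $y=\pm2$. But $|\alpha|\neq|\beta|$ at $y=\pm2$.
\end{proof}

We next compute $v$ over the open set
$$\Omega=\{(t,u)\in\BC^2\mid u\neq\pm2,\ u\neq t^2-2\}.$$

\begin{lemma}\label{lem.v}
Let $(t,u)\in\Omega$, and write $u=\lambda+\lambda^{-1}$. For every root $s$ of $Q_n(t,u,\cdot)$, both $\phi_n(\lambda)$ and $\phi_n(\lambda^{-1})$ are non-zero. Put $r(s)=\phi_n(\lambda^{-1})/\phi_n(\lambda)$. Then every admissible representation with these values of $t$ and $u$ satisfies
\begin{equation}\label{eqn.v}
v=2+\Bigl(1-\frac{t^2}{u+2}\Bigr)\Bigl(\frac{r(s)}{r(\tilde s)}+\frac{r(\tilde s)}{r(s)}-2\Bigr).
\end{equation}
In particular, $v$ is bounded when $(t,u)$ stays in a compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Let $g=\diag(\lambda,\lambda^{-1})$. If $X\in\SL_2(\BC)$ satisfies $\tr X=\tr g^{-1}X=t$, then
\begin{equation}\label{eqn.X}
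X_{11}=\frac{t\lambda}{1+\lambda},\qquad X_{22}=\frac t{1+\lambda},\qquad X_{12}X_{21}=\frac{t^2}{u+2}-1\neq0.
\end{equation}
Given a root $s$, choose $c$ with $\tr c=t$ and $\tr cg=s$. Then \eqref{eqn.X} applies to $d$. So $Dd$ is invertible, and hence so is $\phi_n(g)$.

In an admissible representation, \eqref{eqn.X} also applies to $a=e^{-1}g$ and to $\tilde e$. Therefore
$$v=\tr a^{-1}\tilde e=2+\Bigl(1-\frac{t^2}{u+2}\Bigr)(\kappa+\kappa^{-1}-2),\qquad\kappa=\frac{a_{12}}{\tilde e_{12}}.$$
Now $a_{12}=-\lambda^{-1}e_{12}$ and $\tilde d_{12}=-\lambda^{-1}d_{12}$. By \eqref{eqn.D}, we have $e_{12}/d_{12}=\lambda^{-2}r(s)$ and $\tilde e_{12}/\tilde d_{12}=\lambda^{-2}r(\tilde s)$. Thus $\kappa=r(s)/r(\tilde s)$.

Since $Q_n$ is monic, the tuples $(t,\lambda,s,\tilde s)$ over a compact subset of $\Omega$ form a compact set. The right side of \eqref{eqn.v} is continuous on it, which proves the last assertion.
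\end{proof}

\subsection{The tangle $T_1$}

For $n=1$ we need more precise information. Here
$$Q_1=s^3-tus^2+(t^2+u^2-3)s-t(u-1),\qquad\phi_1(X)=X^2-tsX+s^2.$$

\begin{lemma}\label{lem.rigid}
Admissible representations of $\calG(T_1)$ have the following properties.
\begin{itemize}
\item[(a)] If the boundary restriction is abelian, then $h=I$.
\item[(b)] For each $(t,u)$, the irreducible ones form finitely many conjugacy classes. The reducible ones have $v=2$.
\item[(c)] Only finitely many have a given non-abelian boundary restriction.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eqn.central}, we may assume that $g$ is not central. We first show that
\begin{equation}\label{eqn.nonzero}
\phi_1(g)\neq0\qquad\text{and}\qquad\phi_1(g^{-1})\neq0.
\end{equation}
Otherwise $\phi_1(X)=X^2-uX+1$, so $s=\pm1$ and $t=us$. Then \eqref{eqn.one} gives $d=\pm g$, and the meridian $gd^{-1}$ is central, contrary to admissibility. It follows from \eqref{eqn.D} and \eqref{eqn.nonzero} that $(c,g)$ is reducible whenever $Dd=0$ or $De=0$. The same statements hold for $\tilde c$. We will also use that $c,d,e$ have the same diagonal when $c$ and $g$ are both upper, or both lower, triangular.

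(a) We have $De=D\tilde e=0$, so both pairs are reducible. If $g$ is diagonalizable, take it diagonal. Then $e$ and $\tilde e$ are the diagonal parts of $d$ and $\tilde d=d^{-1}g$, so $e\tilde e=g$. If $g$ has a repeated eigenvalue $\lambda=\pm1$, then $s=\lambda t$ and $\phi_1(\lambda)=1$. So $\phi_1(g^{-1})$ is invertible, $Dc=0$, and $e=d$. Likewise $\tilde e=\tilde d$. In both cases $h=I$.

(b) In a triangular representation, $h$ has the same diagonal as $g^{-1}d\tilde d=I$, so $v=2$. By Lemma~\ref{lem.finite}(a), it remains to exclude an irreducible representation with $Dd=0$. In such a representation, the pairs $(c,g)$ and $(\tilde c,g)$ are reducible but have no common invariant line. We may thus assume that $g=\diag(\lambda,\lambda^{-1})$, that $c$ is upper triangular, that $\tilde c$ is lower triangular, and that neither $c$ nor $\tilde c$ is diagonal. We have $c_{11}\tilde c_{11}=\lambda\neq1$ and $\tilde c_{11}=c_{11}^{\pm1}$. Hence $\tilde c_{11}=c_{11}$ and $\tilde s=s$. Now $Dd=0$ gives $\phi_1(\lambda)=0$, while $D\tilde d=0$ gives $\phi_1(\lambda^{-1})=0$. This contradicts \eqref{eqn.nonzero}.

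(c) The boundary restriction has centralizer $\{\pm I\}$, so each conjugacy class contains at most one extension of it. By (b), there are finitely many irreducible extensions. A reducible extension preserves the unique invariant line of the boundary restriction, so we may take all of them upper triangular. Put $\lambda=g_{11}$. The diagonals of $c$ and $\tilde c$ are those of $e$ and $\tilde e$. Either $\tilde c_{11}=c_{11}$ or $\lambda=1$, and in both cases $\tilde s=s$. The matrices $Dc$ and $D\tilde c$ are strictly upper triangular. If $\phi_1(\lambda^{-1})=0$, then $De=D\tilde e=0$ by \eqref{eqn.D}, and the boundary restriction is abelian. So $\phi_1(\lambda^{-1})\neq0$. The upper right entry of the second formula in \eqref{eqn.one} then determines $c'$, and hence $c$. It determines $\tilde c$ in the same way.
\end{proof}

\begin{lemma}\label{lem.end}
There is an irreducible algebraic surface $\Sigma\subset\BC^3$ with the following properties.
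\begin{itemize}
\item[(a)] It contains the triple $(t,u,v)$ of every admissible representation of $\calG(T_1)$ with $(t,u)\in\Omega$ and $v\neq2$.
\item[(b)] It contains a sequence $(\frac52,u_j,v_j)$ with $u_j\to\infty$ and $v_j\to\frac{257}{16}$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomial $Q_1$ is irreducible. Indeed, it is monic in $s$, and its specialization $s^3+(t^2-3)s+t$ at $u=0$ has no root in $\BC[t]$: a root would divide $t$, and neither a constant nor a constant multiple of $t$ is a root. Hence
$$N=\{(t,u,s_0)\in\Omega\times\BC\mid Q_1(t,u,s_0)=0\}$$
is an irreducible surface. For a point of $N$, let $s$ and $\tilde s$ be the other two roots of the cubic, and define $v$ by \eqref{eqn.v}. This expression is unchanged by $s\leftrightarrow\tilde s$ and by $\lambda\leftrightarrow\lambda^{-1}$, so it is a regular function on $N$. Let $\Sigma$ be the closure of the image of $(t,u,v)\colon N\to\BC^3$. Since $v\neq2$ forces $s\neq\tilde s$, property (a) holds.

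For (b), fix $t=m+m^{-1}$ with $m=2$, and let $\lambda\to\infty$. The polynomial $\lambda^{-3}Q_1(t,u,\lambda X)$ tends to $X(X-m)(X-m^{-1})$. So for each $\mu\in\{m,m^{-1}\}$ there is a root $s$ with $s/\lambda\to\mu$. Dividing $Q_1=0$ by $s$ gives $s^2-tus+u^2=3-t^2+t(u-1)/s$. Therefore
$$\phi_1(\lambda)=(s^2-tus+u^2)+\frac{ts}\lambda-2-\lambda^{-2}\longrightarrow1-t^2+t(\mu^{-1}+\mu)=1.$$
On the other hand, $\lambda^{-2}\phi_1(\lambda^{-1})\to\mu^2$. The ratio of the values of $r$ at these two roots thus tends to $m^4$, and $v\to m^4+m^{-4}=\frac{257}{16}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.small}}
\label{sec.proof}

By Lemma~\ref{lem.top}, only the dimension remains to be computed. The reducible characters of a knot group form a curve, so we consider irreducible ones.

An irreducible representation $\rho$ of $\calG(K_n)$ restricts to admissible representations $\rho'$ of $\calG(T_n)$ and, through $\psi$, $\rho''$ of $\calG(T_1)$. Their images generate that of $\rho$. The map $\psi$ exchanges the two circles in Lemma~\ref{lem.group}. So if $\rho'$ has traces $(t,u,v)$, then $\rho''$ has traces $(t,v,u)$.

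The common boundary restriction is non-abelian. Otherwise $\rho''(h)=I$ by Lemma~\ref{lem.rigid}(a), so $\rho'(g)=I$. By \eqref{eqn.central}, we get $\rho'(h)=I$, so $\rho''(g)=I$. By \eqref{eqn.central} again, the images of $\rho'$ and $\rho''$ both equal that of the boundary restriction, and $\rho$ is abelian, a contradiction.

By Lemma~\ref{lem.rigid}(c), the map $\rho\mapsto\rho'$ is therefore finite-to-one. Lemma~\ref{lem.finite} then shows that, on the irreducible characters of $\calG(K_n)$, all fibers of the map $(t,u)$ have dimension at most one, and all but finitely many fibers are finite.

Suppose that the set of irreducible characters has a component $Z$ of dimension at least two. Then $(t,u)\colon Z\to\BC^2$ is dominant and $\dim Z=2$. By Lemma~\ref{lem.rigid}(b) applied to $\rho''$, each value of $(t,v)$ allows only finitely many values of $u$. Hence $(t,v)\colon Z\to\BC^2$ is also dominant. In particular, a general point of $Z$ has $(t,v)\in\Omega$ and $u\neq2$. By Lemma~\ref{lem.end}(a), the map $(t,v,u)$ sends $Z$ into $\Sigma$. Its image is constructible and two-dimensional, so it is dense in $\Sigma$ for the classical topology.

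By Lemma~\ref{lem.end}(b), there is then a sequence in $Z$ along which
$$(t,u)\longrightarrow\Bigl(\frac52,\frac{257}{16}\Bigr)\in\Omega\qquad\text{and}\qquad v\longrightarrow\infty.$$
This contradicts Lemma~\ref{lem.v} applied to $\rho'$. Hence $\dim\calX(K_n)=1$. \qed

\begin{remark}
By Lemma~\ref{lem.braid}, each $K_n$ is the closure of a braid $bb^*$, so these knots answer the question in \cite[Section 3.2]{CPY} in its original form. By Theorem~\ref{thm.main}, they have trivial Alexander polynomial. We do not determine which strongly positive amphichiral knots with $\Delta_K=1$ are $\calX$-large.
\end{remark}

\end{document}
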